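\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\TT{\mathbb{T}}
\newcommand\eps{\varepsilon}
\newcommand\cl[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title[The dimension of the set of Trott numbers]{On the Hausdorff dimension of the set of numbers with matching continued fraction and decimal expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A number is Trott in base $b$ if writing its partial quotients one after another in base $b$ reproduces the number. We determine the Hausdorff dimension of the set of decimal Trott numbers. It is given by a variational formula and lies between $0.168$ and $0.175$. The same formula is a lower bound in every base in which Trott numbers exist. In each such base $b\geq5$ we also find the exact dimension of the set of Trott numbers with any prescribed ergodic statistics. The upper and lower bounds both rest on a rigidity theorem for the relative position of the two expansions.
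\end{abstract}

\maketitle

\section{Introduction}

The Gauss map and multiplication by $b$ are expected to behave independently. A condition linking the two expansions of a number should therefore have about as many solutions as a random model predicts. This is hard to confirm when the condition refers to itself, as in the following variant of a question of Trott \cite{Trott}, introduced by Allaart, Jackson, Jones and Lambert \cite{AJJL}. Write $\hat a$ for the string of base $b$ digits of a positive integer $a$, and $\ell(a)$ for its length.

\begin{definition}
An irrational number $x=[0;a_1,a_2,\dots]$ is a {\em Trott number} in base $b$ if $x=(0.\hat a_1\hat a_2\dots)_b$. The set of these numbers is denoted by $T_b$.
\end{definition}

It is shown in \cite{AJJL} that $T_b\neq\emptyset$ precisely when $b$ belongs to
$$\Gamma:=\{3\}\cup\bigcup_{n\geq1}\{n^2+1,\dots,n^2+n\},$$
and that $\dim_HT_b<1$; in particular $\dim_HT_{10}\leq0.8745$. The authors expected the dimension to be positive but far smaller than their bound, and left its value open. We determine it for $b=10$.

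Throughout, logarithms and entropies are taken to base $b$. Let $\omega(x)$ be the sequence $\hat a_1\hat a_2\dots$ with a bar over the first digit of each $\hat a_i$. It belongs to the full shift $(\Sigma,S)$ on the symbols $0,1,\dots,b-1,\bar1,\dots,\overline{b-1}$. Erasing the bars and reading the result in base $b$ defines a map $\Pi:\Sigma\to\TT=\mathbb R/\mathbb Z$. There is a unique continuous function $\varphi:\Sigma\to[0,2]$ which equals $2$ on sequences beginning with an unbarred digit and satisfies
$$\varphi(\omega(x))=2\log\big(b^{1-\ell(a_1)}/x\big).$$
Its sum over the first $\ell(a_1)+\dots+\ell(a_n)$ shifts of $\omega(x)$ is $2\log q_n+O(1)$, where $q_n$ is the denominator of the $n$th convergent. For invariant probability measures $\nu$ on $\Sigma$ and $m$ on $(\TT,\times b)$, put
$$\rho(\nu):=\int\varphi\,d\nu,\qquad h_f(\nu):=h(\nu)-h(\Pi\nu),\qquad k(m):=1-h(m),$$
where $h$ denotes entropy, and
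$$\Delta(\nu):=\frac{h_f(\nu)}{\rho(\nu)}-k(\Pi\nu),\qquad d_b:=\sup_\nu\Delta(\nu).$$
Our first main result is:

\begin{theorem}\label{thm:decimal}
We have $\dim_HT_{10}=d_{10}$, and $0.168<d_{10}\leq0.175$.
\end{theorem}

The formula has a simple meaning. The partial quotients $a_1,\dots,a_n$ determine about $2\log q_n$ digits of $x$. Those not yet used form a {\em queue}, from which the next partial quotients must be cut. The term $h_f/\rho$ measures the freedom in placing the cuts. The term $k$ is the price of requiring the new digits that join the queue to have the same statistics as the old ones.

The next theorem confirms this interpretation one measure at a time. Let $T_b(\nu)$ be the set of $x\in T_b$ for which $\omega(x)$ is generic for $\nu$. The empty set has dimension zero.

\begin{theorem}\label{thm:spectrum}
Let $b\in\Gamma$, $b\geq5$. For every ergodic measure $\nu$ on $\Sigma$,
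$$\dim_HT_b(\nu)=\max\{\Delta(\nu),0\}.$$
\end{theorem}

Thus every ergodic $\nu$ with $\Delta(\nu)>0$ is realized by a Trott number. In bases $2$ and $3$ our proof gives the upper bound for all $\nu$, and the lower bound when $\Delta(\nu)\geq0.1$. This is enough for the following result.

\begin{theorem}\label{thm:lower}
For every $b\in\Gamma$,
$$\dim_HT_b\geq d_b\geq\Big(1-\frac1b\Big)\frac{\ln2}{2\ln b}.$$
Moreover $d_b\sim\ln2/(2\ln b)$ as $b\to\infty$.
\end{theorem}

We expect that $\dim_HT_b=d_b$ for all $b\in\Gamma$, but prove this only for $b=10$. The points that are not generic are controlled by numerical inequalities which depend on the base. In particular, we do not prove the conjecture of \cite{AJJL} that $\dim_HT_b\to0$.

The set $T_b$ is the intersection of the diagonal with the graph of $x\mapsto\Pi\omega(x)$, a nonlinear carpet with infinitely many branches. The closest earlier work therefore concerns Furstenberg's slicing conjecture \cite{Furstenberg}, proved by Shmerkin \cite{Shmerkin} and Wu \cite{Wu}. See also Austin \cite{Austin}, Algom and Wu \cite{AW} for carpets, and Shmerkin and Usuki \cite{SU} for non-homogeneous sets. These results bound slices from above. In the other direction, Moreira and Yoccoz \cite{MY} obtain stable intersections for generic Cantor sets, and Algom, Rodriguez Hertz and Wang \cite{ARW} obtain absolutely continuous convolutions of nonlinear measures. Here we need both bounds for one prescribed slice.

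Several ideas are borrowed. The Fourier estimate adapts the method of Bourgain and Dyatlov \cite{BD}. Recovering the slope of a line from two of its points goes back to \cite{Furstenberg}, and exploiting the independence of the slope from the symbolic data is the central idea of \cite{Wu}. Renormalized relative positions, combined with a Marstrand-type second moment, appear in \cite{MY}. The choice of scales in Section \ref{sec:full} follows McMullen \cite{McMullen} and Lalley and Gatzouras \cite{LG}.

Section \ref{sec:prelim} fixes notation and Section \ref{sec:fourier} contains the Fourier estimate. The rigidity theorem is proved in Section \ref{sec:rigidity}. The lower bounds follow in Section \ref{sec:lower}. Theorem \ref{thm:spectrum} is completed in Section \ref{sec:upper}, and Theorem \ref{thm:decimal} in Section \ref{sec:decimal}.

\section{Words, measures and states}\label{sec:prelim}

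A {\em letter} is a positive integer, and a {\em word} is a finite sequence $w=a_1\dots a_n$ of letters. Sequences of digits are called {\em strings}. We say that $w$ is a {\em parsing} of the string $\hat w:=\hat a_1\dots\hat a_n$, whose length is $\ell(w)$. Put $\chi(w):=2\log q_n$, $\kappa(w):=q_{n-1}/q_n=[0;a_n,\dots,a_1]$ and
$$G_w(y):=[0;a_1,\dots,a_n+y]=\frac{p_n}{q_n}+\frac{(-1)^n}{q_n^2}\cdot\frac y{1+\kappa(w)y}.$$
The interval $I(w):=G_w([0,1])$ has length $\asymp b^{-\chi(w)}$. The function $\chi$ is invariant under reversal, $\chi(ww')=\chi(w)+\chi(w')+O(1)$, and
\begin{equation}\label{eq:speed}
\rho_*\ell(w)-O(1)\leq\chi(w)\leq2\ell(w)
\end{equation}
for some $\rho_*>0$. Indeed, if $\vartheta$ is the golden ratio, appending a letter $a$ multiplies $q_n+q_{n-1}/\vartheta$ by at least $\max\{\vartheta,a/\vartheta\}$. For $b=10$ this gives $\rho_*=2\log\vartheta>0.417$.

We extend $h,h_f,k,\rho$ by homogeneity to finite invariant measures, and write $|\nu|$ for total mass. These functionals respect ergodic decompositions. Any $\nu$ can be approximated by ergodic measures so that $h_f$, $k\circ\Pi$ and $\rho$ converge: concatenate independent long blocks with law $\nu$ and randomize the phase. So $d_b$ is also a supremum over ergodic measures.

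\begin{lemma}\label{lem:pressure}
Let $s,\alpha\geq0$ and $v\in\mathbb R$, and consider the conditions
\begin{equation}\label{eq:sums}
\sum_ab^{-v\ell(a)}(a+\alpha)^{-2s}\leq1,\qquad\sum_ab^{-v\ell(a)}\Big(1+\frac a{1+\alpha}\Big)^{-2s}\leq1.
\end{equation}
\begin{enumerate}[(i)]
\item If they hold with $a$ ranging over all letters, then $\sum_{\ell(w)=n}b^{-s\chi(w)}\ll b^{vn}$, and $h\leq s\rho+v$ for all invariant probability measures.
\item If they hold with $a$ ranging over the letters $db^j$ $(1\leq d<b,\ j\geq0)$, then $h\circ\Pi\leq s\rho+v$.
\item If, for each infinite string $d_1d_2\dots$ with $d_1\neq0$, they hold with $\hat a$ ranging over the prefixes $d_1\dots d_j$ with $d_{j+1}\neq0$, then $h_f\leq s\rho+v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $w$ the weight $b^{-v\ell(w)}(q_n+\alpha q_{n-1})^{-2s}$. Appending $a$ multiplies $q_n+\alpha q_{n-1}$ by $(a+\alpha+\kappa)/(1+\alpha\kappa)$, which is affine in $\kappa/(1+\alpha\kappa)$. By convexity, the relative weight of all children of $w$ is largest for $\kappa=0$ or $1$, where \eqref{eq:sums} applies. Hence the permitted words of a given length $\ell(w)$ have total weight at most $1$. The entropy bounds follow from Jensen's inequality, applied in (iii) conditionally on the digits. For (ii) we also use that splitting a letter $a'b^j+a''$ with $\ell(a'')=j$ into $a',a''$ never increases $q_n$, because
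$$(a'+\kappa)(a''+y)+1\leq a'b^j+a''+\kappa+y\qquad(\kappa,y\in[0,1]).\qedhere$$
\end{proof}

In the same way $h\leq\rho$, since the intervals $I(w)$ with $\ell(w)=n$ do not overlap. Consequently $\Delta(\nu)>0$ implies $\rho(\nu)>1$ and $h(\Pi\nu)>0$.

A {\em state} is a triple $\sigma=(\kappa,\lambda,\tau)$ with $0\leq\kappa\leq1$, $1/b<|\lambda|\leq1$ and $\tau\in\TT$. It stands for the map
$$F_\sigma(y):=\tau+\frac{\lambda y}{1+\kappa y}\pmod1.$$
For a letter $a$, the state $\sigma a$ is defined by $F_{\sigma a}=b^nF_\sigma\circ G_a$, with the unique suitable integer $n\geq0$. Explicitly,
$$\kappa'=\frac1{a+\kappa},\qquad\lambda'=-b^n\kappa'^2\lambda,\qquad\tau'=b^n(\tau+\lambda\kappa').$$
The state of a word $w$ is the one with $F_\sigma=b^{\lfloor\chi(w)\rfloor}G_w$. The {\em output} of a word $w$ from a state $\sigma$ is the orbit segment $(b^jF_\sigma(y))_{0\leq j<\chi(w)}$, where $y\in I(w)$. Its empirical measure depends on $y$ only up to $O(1/\chi(w))$.

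The {\em error} of a word, string or orbit segment with respect to a measure is the bounded-Lipschitz distance from its empirical measure to that measure. If errors with respect to an {\em ergodic} measure tend to zero, then the same holds for all segments of proportional length, since ergodic measures are extreme points.

We shall use the following {\em limit processes}. For a sequence of $t\to\infty$, let $(a_i,\sigma_i)$ be random finite trajectories with $\sigma_i=\sigma_{i-1}a_i$ and $\sum\ell(a_i)=O(t)$, possibly carrying further data in a compact space. Extend them to two-sided sequences, sum the laws of their shifts over all indices $i$ of the trajectory, and divide by $t$. These measures are tight. Every weak limit $Q$ is a finite stationary measure with $\int\ell(a_0)\,dQ<\infty$. If a limit state has $|\lambda|=1/b$, we replace it by $(\kappa,b\lambda,b\tau)$. Then $\sigma_i=\sigma_{i-1}a_i$ holds $Q$-almost everywhere.

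\section{A Fourier estimate}\label{sec:fourier}

Apart from standard ergodic theory and probability, our only deep input is the following consequence of the discretized sum-product theorem.

\begin{lemma}[Bourgain \cite{Bourgain}; see {\cite[Proposition 3.2]{BD}}]\label{lem:Bourgain}
For every $\alpha>0$ there are $r\in\mathbb N$ and $\eps,C>0$ with the following property. Let $|\xi|\geq1$, and let $\mu_1,\dots,\mu_r$ be measures on $[1/2,1]$ of mass at most $1$ such that $(\mu_j\times\mu_j)\{|x-x'|\leq s\}\leq s^\alpha$ for $|\xi|^{-1}\leq s\leq|\xi|^{-\eps}$. Then
$$\Big|\int\exp(2\pi i\xi x_1\cdots x_r)\,d\mu_1\cdots d\mu_r\Big|\leq C|\xi|^{-\eps}.$$
\end{lemma}

Call a random word $w$ {\em $(\alpha,\delta,N)$-spread} if always $|\chi(w)-N|\leq\delta N$, and each of $G_w(0)$ and $\kappa(w)$ lies in any given interval of length $s\geq b^{-N}$ with probability at most $b^{\delta N}s^\alpha$.

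\begin{lemma}\label{lem:fourier}
For every $\alpha>0$ there are $r\in\mathbb N$ and $\delta,c>0$ such that the following holds. Let $w$ be the concatenation of $2r+2$ independent $(\alpha,\delta,N)$-spread words. Let $g\in C^2[0,1]$ satisfy $|g''|\leq2|g'|$ and
$$(2r+1.1)N\leq\log|g'(0)|\leq(2r+1.4)N.$$
Then $\EE\exp(2\pi ig(X))=O(b^{-cN})$ for any random point $X\in I(w)$.
\end{lemma}

\begin{proof}
Take $r$ from Lemma \ref{lem:Bourgain} for the exponent $\alpha/4$, and let $\delta$ be small. Write $w=u_0v_1u_1\cdots v_ru_rw_0$, $y_j=G_{u_j}(0)$ and $y=G_{w_0}(0)$. At a cost of $O(b^{-N/2})$ we may assume $X=G_{u_0v_1\cdots u_r}(y)$. Apply the Cauchy--Schwarz inequality, introducing an independent copy $y'$ of $y$. By the chain rule and bounded distortion, the square of the expectation is bounded, up to $O(b^{-N/3})$, by $|\EE\exp(2\pi i\Psi)|$, where
$$\Psi=g'(y_0)\big(G_{u_r}(y)-G_{u_r}(y')\big)\zeta_1\cdots\zeta_r,\qquad\zeta_j=G'_{u_{j-1}v_j}(y_j).$$
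Outside an event of exponentially small probability, $|y-y'|\geq b^{-N/20}$, and then $b^{N/30}\leq|\Psi|\leq b^{N/2}$.

Given the $u_j$, the $\zeta_j$ are independent. Let $\zeta_j'$ be formed with an independent copy $v_j'$ of $v_j$. The derivative of $\log|\zeta_j/\zeta_j'|$ with respect to $y_j$ has size $\asymp|\kappa(u_{j-1}v_j)-\kappa(u_{j-1}v_j')|$. According as this is smaller or larger than $\sqrt s$, use that $v_j$ or $u_j$ is spread. We get
$$\PP\big(\big|\log|\zeta_j/\zeta_j'|\big|\leq s\big)\ll b^{\delta N}s^{\alpha/2}\qquad(s\geq b^{-N}).$$
By Markov's inequality, for all $(u_j)$ outside a set of probability $O(Nb^{-\delta N})$, the same bounds hold conditionally with $b^{2\delta N}$ in place of $b^{\delta N}$. Now split each $\zeta_j$ according to its sign and its $O(N)$ possible dyadic sizes, rescale, and apply Lemma \ref{lem:Bourgain}. Its hypothesis holds if $\delta$ is small enough.
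\end{proof}

\section{The distribution of states}\label{sec:rigidity}

Let $(a_i,\sigma_i)_{i\in\mathbb Z}$ be an ergodic stationary process with $\sigma_i=\sigma_{i-1}a_i$ and $\EE\ell(a_0)<\infty$. Put $y_i=[0;a_{i+1},a_{i+2},\dots]$ and $z_i=F_{\sigma_i}(y_i)$. Then $z_i=b^{n_i}z_{i-1}$, where $n_i$ is the integer in the definition of $\sigma_{i-1}a_i$, and $\bar\chi:=\EE n_1=\lim\chi(a_1\dots a_n)/n$.

We call the unbarred string $\hat a_1\hat a_2\dots$ the {\em environment}, and treat two cases at once: the environment is either {\em known} or {\em unknown}. Let $\mathcal F$ be generated by $(a_i,\sigma_i)_{i\leq0}$, together with the environment if it is known, and put
$$\gamma:=H(a_1\mid\mathcal F).$$
Let $L\to\infty$, and write $\cl x$ for the $b$-adic interval of length $b^{-L}$ containing $x$. Let $M=CL$, where $C\geq2/\rho_*$ is a fixed integer so large that words of $M$ letters have $\chi\geq3L$. Put $A^-=a_{1-M}\dots a_0$ and $A^+=a_1\dots a_M$. Finally, let $U$ consist of $A^-$ and, if the environment is known, its first $M$ digits.

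\begin{theorem}\label{thm:rigidity}
If $\gamma>0$, then $H(\cl{\lambda_0},\cl{\tau_0}\mid U)=2L-o(L)$.
\end{theorem}

\begin{proof}
{\em Step 1: the slope carries little information.} Define $\theta_i=\log|\lambda_i|$ and $\tilde\theta_i=\theta_i-2\log(1+\kappa_iy_i)$ in $\TT$. Then
$$\theta_{i+1}=\theta_i+2\log\kappa_{i+1},\qquad\tilde\theta_{i+1}=\tilde\theta_i+2\log y_i.$$
Let $v_i$ be the first $n_i$ digits of $z_{i-1}$, and $V=(v_1,\dots,v_M)$. We claim that the mutual informations satisfy
\begin{equation}\label{eq:indep}
I(A^+,V;\,A^-,\cl{\theta_0})=o(L),\qquad I(A^-;\,A^+,\cl{\tilde\theta_0})=o(L).
\end{equation}
Let $B_j$ and $C_j$ be the shifts by $jM$ of $(A^+,V)$ and $(A^-,\cl{\theta_0})$. By bounded distortion, $C_0,B_0,\dots,B_{j-1}$ leave only $O(1)$ possibilities for $C_j$, uniformly in $j$. If $h'$ is the entropy of the process $(a_i,v_i)$, which is finite, it follows that
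$$nMh'\leq H(C_0)+n\big(H(B_0\mid C_0)+O(1)\big)$$
for all $n$. So $H(B_0\mid C_0)\geq Mh'-O(1)$, while $H(B_0)=Mh'+o(L)$. This is the first claim. The second is the same argument in reversed time.

\medskip
{\em Step 2: the slope has full entropy.} We show that $H(\cl{\theta_0}\mid A^-)=L-o(L)$. Fix $\eps>0$ and let $p$ denote probability mass functions. Call a cell {\em heavy} for $A^-$ if its conditional probability exceeds $b^{-(1-\eps)L}$. It suffices to show that $\cl{\theta_0}$ is heavy with probability $o(1)$.

The entropy $h$ of $(a_i)$ is at least $\gamma>0$. Divide $M$ places into a large fixed number of nearly equal blocks. Let $\mu$ fill the blocks independently and uniformly with words that are typical for the Shannon--McMillan--Breiman theorem and for the growth of $\chi$. Then $p(A^\pm)\leq b^{o(L)}\mu(A^\pm)$ with probability $1-o(1)$. Information densities have negative parts of bounded mean, so by \eqref{eq:indep} the two densities there are $o(L)$ in probability. Taking a geometric mean, we obtain with probability $1-o(1)$
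$$p(A^-,A^+,\cl{\theta_0},\cl{\tilde\theta_0})\leq b^{o(L)}\mu(A^-)\mu(A^+)\sqrt{p(\cl{\theta_0}\mid A^-)\,p(\cl{\tilde\theta_0}\mid A^+)}.$$
The probability of a heavy cell is therefore at most $o(1)+b^{o(L)}\mathcal I$, where
$$\mathcal I=\iint\!\!\int_\TT f_{A^-}(x)\,g_{A^+}\big(x-2\log(1+\kappa y)\big)\,dx\,d\mu(A^-)\,d\mu(A^+).$$
Here $\kappa=\kappa(A^-)$ and $y=G_{A^+}(0)$. The function $f_{A^-}$ equals $\sqrt{b^Lp(\cdot\mid A^-)}$ on heavy cells and $0$ elsewhere. The function $g_{A^+}$ is a sum of smooth bumps of width $O(b^{-L})$ and heights $\sqrt{b^Lp(\cdot\mid A^+)}$. Thus
$$\|f\|_2\leq1,\qquad\|f\|_1\leq b^{-\eps L/2},\qquad\|g\|_2\ll1,\qquad\|g'\|_2\ll b^L.$$

Expand in Fourier series. The frequencies $|n|\leq b^{\eps L/2}$ contribute $O(b^{-\eps L/4})$, and those with $|n|>b^{2L}$ contribute $O(b^{-L})$. By Parseval's identity the others contribute $O(\max_n\|K_n\|)$, where $K_n$ is the operator on $L^2(\mu)$ with kernel $\exp(4\pi in\log(1+\kappa y))$. Now
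$$\|K_n\|^4\leq\iint\Big|\int\exp\Big(4\pi in\log\frac{1+\kappa y}{1+\kappa'y}\Big)d\mu(y)\Big|^2d\mu(\kappa)\,d\mu(\kappa').$$
Take $\alpha=h/(2\bar\chi)$ in Lemma \ref{lem:fourier}. If the number of blocks is large enough, they can be grouped into $(\alpha,\delta,N)$-spread words for any $N\geq\eps L/(20r)$ that is needed. Pairs with $|\kappa-\kappa'|\leq b^{-\eps L/4}$ then have exponentially small measure. For the other pairs, Lemma \ref{lem:fourier} shows that the inner integral is exponentially small. So $\mathcal I$ is exponentially small in $L$, as required. With \eqref{eq:indep} we conclude that
\begin{equation}\label{eq:slope}
H(\cl{\lambda_0}\mid A^-,A^+,V)=L-o(L).
\end{equation}

\medskip
{\em Step 3: two points determine the state.} Put $Y=(\cl{\lambda_0},\cl{\tau_0})$ and $X=(A^+,\cl{z_0})$. Let $(X',y_0')$ be a conditionally independent copy of $(X,y_0)$ given $(U,Y)$. By the ergodic theorem, $-\frac1n\log p(a_1\dots a_n\mid\mathcal F)\to\gamma$, so the law of $y_0$ given $\mathcal F$ has no atoms. As $(U,Y)$ is $\mathcal F$-measurable, Jensen's inequality gives, for the partition of $[0,1]$ into intervals $J$ of length $s$,
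$$\PP(|y_0-y_0'|\leq s)\leq3\,\EE\sum_J\PP(y_0\in J\mid\mathcal F)^2.$$
This tends to $0$ with $s$, uniformly in $L$. Given $U,X,X'$, there are $O(\min\{b^L,|y_0-y_0'|^{-1}\})$ possible values of $Y$. Hence $H(Y\mid U,X,X')=o(L)$. With all entropies conditioned on $U$, we get
$$H(Y)+2H(X\mid Y)=H(Y,X,X')\leq2H(X)+o(L),$$
that is, $H(Y)\leq2I(X;Y)+o(L)$. Since $U$ and $X$ are determined by $A^-,A^+,V$, \eqref{eq:slope} gives $H(\cl{\lambda_0})=L-o(L)$ and $I(X;\cl{\lambda_0})=o(L)$. Therefore
$$L+H(\cl{\tau_0}\mid\cl{\lambda_0})\leq2H(\cl{\tau_0}\mid\cl{\lambda_0})+o(L),$$
and the theorem follows.
\end{proof}

If $P$ is the law of the process, define the finite ergodic measures
$$\nu_P:=\EE\sum_{0\leq j<\ell(a_1)}\delta_{S^j\omega(y_0)},\qquad m_P:=\EE\sum_{0\leq j<n_1}\delta_{b^jz_0}.$$
Note that $|m_P|=\rho(\nu_P)=\bar\chi$.

\begin{corollary}\label{cor:slice}
Suppose $\gamma>0$ and let $n=\lfloor L/\bar\chi\rfloor$. Then
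\begin{equation}\label{eq:joint}
H(a_1\dots a_n,\cl{z_0}\mid U)\geq L+n\gamma-o(L).
\end{equation}
If the environment is known, then $\gamma\leq h_f(\nu_P)-k(m_P)$.
\end{corollary}

\begin{proof}
Given $U,\cl{\lambda_0},a_1\dots a_n$ and $\cl{z_0}$, the cell $\cl{\tau_0}$ has entropy $o(L)$. So up to $o(L)$, the left side of \eqref{eq:joint} is at least $H(\cl{\tau_0}\mid U,\cl{\lambda_0})+H(a_1\dots a_n\mid\mathcal F)$. This proves \eqref{eq:joint}. The laws of $\omega(y_0)$ and $z_0$ are absolutely continuous with respect to $\nu_P$ and $m_P$. If the environment is known, the Shannon--McMillan--Breiman theorem therefore bounds the left side by $nh_f(\nu_P)+nh(m_P)+o(L)$.
\end{proof}

\section{The lower bound for Hausdorff dimension}\label{sec:lower}

\subsection{Two ways to parse a string}
The first lemma shows that from {\em every} state the output can be steered, at the expected cost.

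\begin{lemma}\label{lem:steer}
Let $\nu$ and $m$ be ergodic probability measures on $\Sigma$ and $\TT$ with $h(\Pi\nu)>0$ and $f:=h_f(\nu)/\rho(\nu)>k:=k(m)$. For every $\eps>0$ there is $\eta>0$ with the following property. Let $\sigma$ be a state, and let $u$ be a string of length $t\geq1/\eta$ with nonzero first digit and error at most $\eta$ with respect to $\Pi\nu$. Then $u$ has at least $b^{(f-k-\eps)\rho(\nu)t}$ parsings which have error at most $\eps$ with respect to $\nu$, and whose outputs from $\sigma$ have error at most $\eps$ with respect to $m$.
\end{lemma}

\begin{proof}
It suffices to obtain $O(\eps)$ in place of $\eps$. Write $\rho=\rho(\nu)$. Call a pair consisting of a state and a string {\em $L$-good} if the conclusion holds, with a fixed multiple of $\eps$, for some prefix which has length between $L/\rho$ and $2L/\rho$ and is followed by a nonzero digit.

We first show that most pairs are good. Let $\delta>0$ be small and $L$ large. By the Shannon--McMillan--Breiman theorem there is a probability density $R$ on $\TT$, supported on points whose first $L$ digits have error at most $\eps$ with respect to $m$, such that
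$$R\leq b^{(k+\delta)L},\qquad\int_JR\leq b^{\delta L}|J|^{1-k}\quad\text{for all intervals }J.$$
Apply the relative form of the same theorem to the disintegration of $\nu$ over $\Pi\nu$. It yields a set $\Omega_L$ of strings of length $M$, of $\Pi\nu$-measure $1-o(1)$, with the following property. The shortest prefix of length at least $L/\rho$ that precedes a nonzero digit has a random parsing $w$, always of error at most $\eps$ and with $|\chi(w)-L|\leq\delta L$, such that
$$\PP(G_w(0)\in J)\leq b^{\delta L}|J|^f\qquad(|J|\geq b^{-L}).$$
Fix such a string and $\kappa$. Put $K=\lceil\eps L\rceil$ and
$$Z(\lambda,\tau)=\EE_w\,R\big(b^KF_{(\kappa,\lambda,\tau)}(G_w(0))\big).$$
For uniformly distributed $(\lambda,\tau)$, the mean of $Z$ is $1$. Choose $k'\in(k,f)$. Integrating first in $\tau$ and then in $\lambda$, we see that a pair $w,w'$ with $d=b^K|G_w(0)-G_{w'}(0)|$ contributes at most $1+O(b^{\delta L}\max\{d,b^{-L}\}^{-k'})$ to the second moment. Hence
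$$\operatorname{Var}Z\ll b^{2\delta L}\big(b^{-k'K}+b^{-(f-k')L}\big)\leq b^{-cL}$$
for some $c>0$. If $Z\geq1/2$, then $R$ is positive for at least $\frac12b^{(f-k-2\delta)L}$ words $w$. In that case the state, and every state within $O(b^{-L})$ of it, is $L$-good. We conclude:
\begin{quote}
$(*)$ Given a string in $\Omega_L$, and $\kappa$ to within $b^{-L}$, the states that are not $L$-good meet only $O(b^{(2-c)L})$ cells $(\cl\lambda,\cl\tau)$.
\end{quote}

Now parse $u$ from left to right. If the current state and the remaining string are $L$-good for some $L\geq1/\eps$, take the least such $L$ and choose uniformly among the parsings provided. Otherwise make a {\em default move}: toss a coin to decide whether the next letter stops before the first or the second subsequent nonzero digit. If there are not two such digits, take the rest of $u$ as one letter.

We claim that the expected number of default moves is $o(t)$ as $\eta\to0$. If not, form a limit process $Q$, recording the default moves as extra data. These have positive $Q$-measure. Given the past and the environment, a default move is still a fair choice between two letters. So every ergodic component in which default moves occur has $\gamma>0$ with known environment. In such a component, $(*)$ and Theorem \ref{thm:rigidity} show that the probability of a default move with environment in $\Omega_L$ tends to $0$ as $L\to\infty$. On the other hand, the $Q$-law of the environment is dominated by $\Pi\nu$, so the complement of $\Omega_L$ has $Q$-measure $o(1)$. This is a contradiction.

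Since $\Pi\nu$ has no atoms, the proportion of $u$ in long runs of zeros is small, so the default moves also use $o(t)$ digits on average. With probability at least $1/2$ they use at most $\eps t$ digits. Each such outcome has errors $O(\eps)$ and probability at most $b^{-(f-k-O(\eps))\rho t}$, and different outcomes are different words.
\end{proof}

Lemma \ref{lem:steer} cannot be iterated indefinitely, because $\eps$ may be much larger than $\eta$. The next lemma removes accumulated errors.

\begin{lemma}\label{lem:refresh}
For all $\beta,\eps>0$ there is $\eta>0$ with the following property. Let $u$ be a string of length $t$ with nonzero first digit, in which any $\lceil\eta t\rceil$ consecutive digits include at least $\beta\eta t$ nonzero ones. Parse $u$ by barring each later nonzero digit independently with probability $1/2$. Then with probability $1-o(1)$ the output, without its first and last $\eps t$ terms, has error $o(1)$ with respect to Lebesgue measure. Here $t\to\infty$, uniformly in $u$ and the state.
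\end{lemma}

\begin{proof}
Let $w$ be the parsing, $z=F_\sigma(G_w(0))$, and $\Phi(j)$ the sum of $\varphi$ over the first $j$ positions. Changing one bar changes $\Phi(j)$ by $O(1)$, so $\operatorname{Var}\Phi(j)=O(t)$. By the second moment of the Weyl sums, it suffices to show that $\EE\exp(2\pi i\xi z)=o(1)$ uniformly for integers $\xi$ with $\eps t/2\leq\log|\xi|\leq\EE\chi(w)-\eps t/2$.

Take $r,\delta$ from Lemma \ref{lem:fourier} for $\alpha=\frac12\beta\log2$, and put $N=\eps t/(10r)$. Choose positions $j_0<\dots<j_{2r+2}$ with
$$\EE\Phi(j_i)=\log|\xi|+(i-2r-1.25)N+O(1).$$
Condition on the location of the first bar after each $j_i$, and on the word $w_0$ preceding the first of these bars. The $2r+2$ words between these bars are independent. Discarding probability $o(1)$, we may assume that the bars are within $2\eta t$ of the $j_i$ and that $\chi(w_0)=\EE\Phi(j_0)+O(\eta t)$. We may also condition each of the words on having $\chi=N+O(\eta t)$ and no letter longer than $2\eta t$. Any pattern of bars on its first or last $j$ digits has probability $O(2^{-\beta j+O(\eta t)})$. By \eqref{eq:speed} the words are $(\alpha,\delta,N)$-spread if $\eta$ is small. Apply Lemma \ref{lem:fourier} to $g=\xi F_\sigma\circ G_{w_0}$.
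\end{proof}

\subsection{The construction}
Say that a word $w$ {\em matches} if the expansion of every $x\in I(w)$ begins with $\hat w$ followed by a nonzero digit. Its {\em queue} consists of the digits in positions $\ell(w)<j\leq\chi(w)$. Statements about errors in the queue are meant for all $x\in I(w)$.

\begin{lemma}\label{lem:start}
If $b\in\Gamma$, there are matching words with arbitrarily long queues whose errors, with respect to a fixed periodic measure other than $\delta_0$, tend to zero.
\end{lemma}

\begin{proof}
The inductions in \cite[Section 3]{AJJL} provide a nonempty family of words $w$ with the following properties. The number $G_w(0)=p/q$ has no terminating expansion, and its expansion begins with $\hat w$ and a nonzero digit. Moreover, for infinitely many $L$, the next $L$ digits form a letter $a$ such that $wa$ is again in the family.

Let $s=\ell(w)$, let $q_-$ be the previous denominator, and write the fractional parts of $b^sp/q$ and $b^{s+L}p/q$ as $U/q$ and $U_*/q$. We may assume that $U_*$ does not depend on $L$. Then $a=(b^LU-U_*)/q$, and the quantities belonging to $wa$ satisfy
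$$q'=b^LU+B,\qquad qU'=U_*q'\pm b^{s+L},\qquad\text{where }B=q_--U_*.$$
Suppose $U$ divides a power of $b$. Then $B\neq0$, since $G_{wa}(0)$ does not terminate. As $qU'\equiv U_*B\pmod{b^L}$ and $U'\geq q'/b\to\infty$, the number $U'$ divides no power of $b$ when $L$ is large. Replacing $w$ by $wa$, we may thus assume that $U$ has a prime factor not dividing $b$.

Now $U'/q'$ tends to $z=(UU_*\pm b^s)/(qU)$. This number has no terminating expansion, and hence lies in $(1/b,1)$. The expansion of every $x\in I(wa)$ consists of $\hat w\hat a$ followed by $L-O(1)$ digits of $z$, and the queue has length $L+O(1)$.
\end{proof}

Let $\nu_0$ be the measure with independent uniform digits, in which each nonzero digit is barred independently with probability $1/2$. Then $h_f(\nu_0)=(1-1/b)\log2$ and $k(\Pi\nu_0)=0$.

\begin{lemma}\label{lem:ladder}
Let $\nu$ be ergodic with $\Delta(\nu)>0$, and assume $b\geq5$ or $\Delta(\nu)\geq0.1$. There are ergodic measures $\nu_0,\nu_1,\dots,\nu_R=\nu$ with $\Delta(\nu_i)>0$ and $h_f(\nu_i)/\rho(\nu_i)>k(\Pi\nu_{i+1})$ for $i<R$.
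\end{lemma}

\begin{proof}
It suffices to show that $\Delta>0$ on the segment from $\nu_0$ to $\nu$; then subdivide it finely and use ergodic approximations. Write $\rho=\rho(\nu)>1$ and $k=k(\Pi\nu)<\log2$. At $s\nu+(1-s)\nu_0$, the product of $\rho$ and $\Delta$ equals
$$s\rho\Delta(\nu)+(1-s)\big(h_f(\nu_0)-sk(\rho(\nu_0)-\rho)\big).$$
As $\varphi\leq2\log(d+1)$ at the symbol $\bar d$, we have $\rho(\nu_0)\leq2-\frac1b\log(b^{b-1}/b!)$. For $b\geq5$ this is at most $2-1/b$, so the last bracket is positive. If $\Delta(\nu)\geq0.1$, the whole expression is at least $(0.1s+(1-s)(0.5-s))\log2>0$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $b\in\Gamma$ and $\nu$ is as in Lemma \ref{lem:ladder}, then $\dim_HT_b(\nu)\geq\Delta(\nu)$.
\end{proposition}

\begin{proof}
Cut the queue of a matching word into $K\geq10$ equal {\em windows}, numbered $1,\dots,K$. To {\em process} window $j$ is to append a parsing of it to the word; the output becomes window $j+K$. Each successive group of $K$ windows is a {\em generation}. All windows will have small error with respect to one of finitely many ergodic measures without an atom at $0$. Hence the digits of all but the last window do not depend on $x\in I(w)$, since otherwise some $x\in I(w)$ would have only zeros in the last window. Before processing a window, we move its right boundary to the nearest place that precedes a nonzero digit. This changes the error of each adjacent window by an amount that tends to zero with its own error. The extended word then matches again.

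A window has {\em level} $i$ if its error is measured with respect to $\Pi\nu_i$. A {\em steered} step applies Lemma \ref{lem:steer}, with $\nu_i$, to turn level $i$ into level $\min\{i+1,R\}$. It is {\em standard} if $i=R$. A {\em random} step uses Lemma \ref{lem:refresh} to turn any window into one of level $0$. In both kinds of step, the new error tends to zero if the old error does and the length tends to infinity. Starting from Lemma \ref{lem:start}, one generation of random steps and $R$ generations of steered steps give long queues of level $R$ with arbitrarily small error.

A {\em sweep} starts from such a queue, of length $t$ and error at most $\eta(K)$, cuts it into $K$ equal windows, and runs for $K+R+1$ generations. The triples of windows
$$j-1,\ j,\ j+1,\qquad j=2+i(K+1),\quad0\leq i<K,$$
get random steps, and all other steps are steered. Each residue class modulo $K$ meets exactly three triples, and is the middle of exactly one. So each residue class, and each generation, contains at most $3(R+1)$ nonstandard steps. If $\eta(K)$ is small and $t$ is large, all errors are as small as we please in terms of $K$. By \eqref{eq:speed}, the windows of generation $n$ then have length $\asymp\rho(\nu)^nt/K$, with constants independent of $K$. Nonstandard steps therefore take up a proportion $O(1/K)$ of each generation. At the end all windows have level $R$.

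Apply Lemma \ref{lem:refresh} also to each triple as a whole, with a fixed $\eps$ so small that the output of the middle window is not among the terms removed. (Requiring bars at the two inner boundaries is conditioning on an event of probability $1/4$.) We can thus parse the triple so that, in addition, this output has error $o(1)$ as $t\to\infty$, {\em with $\eta(K)$ fixed}. Only boundedly many steps follow in its residue class. Hence the final queue of the sweep has error $o(1)$ as $t\to\infty$.

Since $\rho(\nu)>1$, a sweep at least doubles the queue if $K$ is large. We may therefore repeat sweeps with the same $K$ until the queue qualifies for $K+1$, and continue so that $K\to\infty$. At each standard step choose uniformly among the parsings given by Lemma \ref{lem:steer}, and at the other steps fix one parsing. This defines a probability measure $\mu$ on $T_b$. Each window is negligible compared with its position, the errors tend to zero, and the nonstandard steps have density zero. So $\mu$ is carried by $T_b(\nu)$, and the words $w$ of the construction satisfy $\mu(I(w))\leq|I(w)|^{\Delta(\nu)-o(1)}$. The ratios of consecutive values of $\chi(w)$ tend to $1$ uniformly, so the mass distribution principle applies.
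\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We have $d_b\geq\Delta(\nu_0)\geq\frac12(1-1/b)\log2$, which exceeds $0.1$ for $b=2,3$. So Proposition \ref{prop:lower} gives $\dim_HT_b\geq d_b$. For fixed $\eps>0$ and large $b$, the number $s=(\frac12+\eps)\log2$ satisfies
$$\sum_ab^{-\ell(a)}a^{-2s}\leq\frac1{(1-2s)(b^{2s}-1)}\leq1.$$
Lemma \ref{lem:pressure} gives $h_f-k\circ\Pi\leq s\rho$, and hence $\Delta\leq s$ whenever $\rho\geq1$. Thus $d_b\leq s$.
\end{proof}

\section{The upper bound for generic points}\label{sec:upper}

For a Trott number with prefixes $w_n=a_1\dots a_n$, put $e_n:=\chi(w_n)-\ell(w_n)$. This is the length of the queue when it is positive. Call $a_{n+1}$ {\em tangential} if $|e_n+\ell(a_{n+1})|\leq3$. In that case $e_{n+1}=O(1)$.

\begin{lemma}\label{lem:letters}
Given $w_n$ and $\ell=\ell(a_{n+1})$, there are $O(b^{\ell/2})$ possibilities for $a_{n+1}$ if it is tangential, and $O(1)$ otherwise.
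\end{lemma}

\begin{proof}
Put $y=[0;a_{n+2},\dots]$ and $z=0.\hat a_{n+2}\dots$. The Trott equation reads
\begin{equation}\label{eq:F}
z-y=F(a_{n+1}+y),\qquad F(\xi)=c\pm\frac{b^{\ell-e_n}}{\xi+\kappa(w_n)}-\xi,
\end{equation}
where $c$ depends only on $w_n$ and $\ell$. On $[b^{\ell-1},b^\ell]$ we have $|F''|\asymp b^{-\ell}$ in the tangential case, and $|F'|\asymp\max\{1,b^{-e_n-\ell}\}$ otherwise. Since $|z-y|\leq1$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:count}
For a sequence of $t\to\infty$, let $\mathcal W_t$ be a nonempty set of words with $\ell(w)=O(t)$, each a prefix of a chosen Trott number $x$. Suppose that, for $w$ uniform in $\mathcal W_t$,
$$\frac1t\EE\sum_{j<\ell(w)}\delta_{S^j\omega(x)}\to\nu,\qquad\frac1t\EE\sum_{j<\chi(w)}\delta_{b^jx}\to m.$$
Then there are invariant measures $\nu_a\leq\nu$ and $m_a\leq m$ with $|m_a|=\rho(\nu_a)$, and numbers $A_t\to\infty$, such that along a subsequence
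$$\log|\mathcal W_t|\leq\big(h_f(\nu_a)-k(m_a)\big)t+\tfrac12\EE\Theta+o(t).$$
Here $\Theta$ is the total length of the tangential letters of $w$ that are longer than $A_t$.
\end{proposition}

\begin{proof}
At index $i$ record $a_i$, the state of $w_i$, the number $e_i\in[-\infty,\infty]$, and the points
$$\xi_i=b^{\ell(w_i)}G_{w_i}(0),\qquad\xi_i'=b^{\lfloor\chi(w_i)\rfloor}\cdot0.\hat w_i$$
of $\TT$. These data are determined by $w_i$. Let $Q$ be a limit process. Call a letter {\em long} if its length exceeds $A_t$, and {\em short} otherwise. We let $A_t\to\infty$ so slowly that the lengths of the short letters are uniformly integrable.

Reveal first the number of letters and the places and lengths of the long ones. This costs $o(t)$ in entropy. Then reveal the letters in order. By Lemma \ref{lem:letters}, the long ones cost $\frac12\EE\Theta+o(t)$. By concavity and upper semicontinuity of conditional entropy, the short ones cost at most $tH_Q(a_1\mid\text{data at indices}\leq0)+o(t)$. This conditional entropy is the integral of its values on the ergodic components $P$ of $Q$. There are three cases.

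If $e_0=-\infty$, then $\xi_0'=z_0$. Together with $\sigma_0$ this determines $y_0$, so the entropy is zero.

If $e_0$ is finite, then $\bar\chi=\EE\ell(a_1)$ by stationarity, and the digits of $z_0$ agree with $\hat a_1\hat a_2\dots$ up to a finite shift. With unknown environment, the left side of \eqref{eq:joint} is then at most $H(a_1\dots a_n)+o(L)\leq L+o(L)$. So the entropy is again zero.

If $e_0=+\infty$, then $\xi_0=0.\hat a_1\hat a_2\dots$, so the environment is known. Call $P$ {\em active} if moreover $\gamma>0$. In this case the entropy is at most $h_f(\nu_P)-k(m_P)$, by Corollary \ref{cor:slice}.

Let $\nu_a$ and $m_a$ be the integrals of $\nu_P$ and $m_P$ over the active components. They are dominated by $\nu$ and $m$ by Fatou's lemma.
\end{proof}

To obtain covers, take for each $x$ its longest prefix $w$ with $\chi(w)\leq t$. If the next letter is not a long tangential one, Lemma \ref{lem:letters} shows that $w$ confines $x$ to $O(t)$ intervals of length $b^{-t}$. Indeed, all letters longer than $t+1$ together account for one such interval.

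\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
The lower bound is Proposition \ref{prop:lower}. For the upper bound, consider points whose empirical measures converge to $\nu$ uniformly. If $\nu$ charges the barred symbols, then long letters have total length $o(t)$ and $\chi(w)=t-o(t)$. If it does not, then $e_n\to\infty$ on $T_b(\nu)$; after a countable decomposition $e_n$ is uniformly bounded below, and there are no long tangential letters. In both cases $\Theta=o(t)$. By ergodicity, the measures in Proposition \ref{prop:count} are $\nu_a=c\nu$ and $m_a=c\rho(\nu)\Pi\nu$ with $c\rho(\nu)\leq1$. So $h_f(\nu_a)-k(m_a)\leq\Delta^+:=\max\{\Delta(\nu),0\}$.

It follows that for each $\eps>0$ there is a neighborhood of $\nu$ with the following property. For large $t$, the points whose empirical measure up to scale $t$ lies in it are covered by $b^{(\Delta^++\eps)t}$ intervals of length $b^{-t}$. This proves the theorem.
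\end{proof}

\section{The decimal case}\label{sec:decimal}

Now let $b=10$. By Theorem \ref{thm:lower}, it remains to estimate $d_{10}$ and to show that $\dim_HT_{10}\leq d_{10}$. There are two difficulties. Proposition \ref{prop:count} does not charge the cost $k$ at inactive times, so atypical digits might be produced then and exploited later. In addition, tangential letters carry entropy of their own.

\subsection{Numerical inequalities}

\begin{lemma}\label{lem:numerics}
We have $0.168<d_{10}\leq0.175$, and every invariant probability measure satisfies the following inequalities.
$$\begin{array}{clcc}
&&\alpha&\text{bound for the sums in \eqref{eq:sums}}\\\hline
\rm(a)&h\leq0.182\rho+0.986&0.17&0.997\\
\rm(b)&h_f\leq0.168\rho+0.14&0.43&0.993\\
\rm(c)&h\leq0.415\rho+0.655&0.25&0.981\\
\rm(d)&h\leq1.19\rho-0.12&0.50&0.970\\
\rm(e)&h_f\leq0.513\rho-0.11&0.52&0.994\\
\rm(f)&h\circ\Pi\leq0.278\rho+0.655&0.30&0.983
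\end{array}$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:pressure} with the stated $\alpha$. In (a), (c) and (d), add the terms with $a\leq9$ and bound each other term by the integral over $[a-\frac12,a+\frac12]$. In all cases the tails are dominated by geometric series. In (b) and (e) the worst string is $111\dots$. Indeed, for that string each term is more than twice the next, while a first zero deletes one term and increases the later ones by a factor less than $1.12$.

By (a), $\Delta\leq0.182-0.014/\rho\leq0.175$ whenever $\rho\geq1$. For the lower bound take the Bernoulli measure giving mass $0.062$ to $0$, mass $0.045$ to each of $1,\dots,9$, and the masses
$$(\bar p_1,\dots,\bar p_9)=10^{-3}(80,70,63,59,56,54,52,50,49)$$
to $\bar1,\dots,\bar9$. Then $h_f>0.2773$ and $k<0.0057$. At a symbol $\bar d$ we have $\varphi=2\log(d+X)$, where $X$ depends only on the later symbols. Conditioning on the next symbol gives
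$$\EE X\leq\frac{2.025+0.467\,\EE X}{10}+\frac{0.533}{1-0.0467}\sum_d\frac{\bar p_d}d,$$
so $\EE X<0.33$. By Jensen's inequality, $\rho\leq0.934+2\sum\bar p_d\log(d+0.33)<1.5913$. Hence $\Delta>0.1685$.
\end{proof}

\subsection{Points whose queue is eventually nonempty}\label{sec:full}

\begin{proposition}\label{prop:A}
For each $C$, the set of $x\in T_{10}$ with $\inf_ne_n\geq-C$ has dimension at most $d_{10}$.
\end{proposition}

\begin{proof}
Put $D=d_{10}$, $c=0.014$ and $p=h_f-D\rho$, and abbreviate $k(\Pi\nu)$ to $k(\nu)$. For probability measures, the definition of $D$, (a) and (b) give
\begin{equation}\label{eq:three}
p\leq\rho k,\qquad p\leq k+c(\rho-1),\qquad p\leq D-2c.
\end{equation}
Interpolating between the first two inequalities, we get for all finite invariant $\nu$ and $r\geq1$
\begin{equation}\label{eq:interp}
p(\nu)\leq rk(\nu)+c\big(\rho(\nu)-r|\nu|\big)^+.
\end{equation}
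Let $g(m)$ be the integral of $\min\{k,D-c\}$ over the ergodic decomposition of $m$. Suppose $\rho(\nu)=|m|=1$ and $r:=1/|\nu|\in[1,2]$. We claim that whenever $\nu_a\leq\nu$, $m_a\leq m$ and $|m_a|=\rho(\nu_a)$,
\begin{equation}\label{eq:telescope}
h_f(\nu_a)-k(m_a)\leq D+g(r\Pi\nu)-g(m).
\end{equation}

Put $s=1-\rho(\nu_a)$. Since $k(m_a)\geq g(m)-(D-c)s$, the left side is at most $D+p(\nu_a)-cs-g(m)$. Write $\nu=\nu_1+\nu_2+\nu_3$, where $\nu_2$ consists of the ergodic components with $k>D-c$, and $\nu_1$ is the part of $\nu_a$ on the other components. As $h\leq\rho$, we have $s\geq\rho(\nu_3)\geq|\nu_3|-k(\nu_3)$. Hence
$$\rho(\nu_1)-r|\nu_1|\leq r|\nu_2|+r|\nu_3|-s\leq r|\nu_2|+s+2k(\nu_3).$$
By \eqref{eq:interp} and the last inequality of \eqref{eq:three},
$$p(\nu_a)-cs\leq rk(\nu_1)+(cr+D-2c)|\nu_2|+2ck(\nu_3)\leq rg(\Pi\nu).$$
This proves \eqref{eq:telescope}.

Given $x$ and an integer $t$, let $u$ be the first position at which the sum of $\varphi$ along $\omega(x)$ reaches $t$. Then $t/2\leq u\leq t+O(1)$. Consider the pair
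$$\Big(\frac1t\sum_{j<u}\delta_{S^j\omega(x)},\ \frac1t\sum_{j<t}\delta_{b^jx}\Big).$$
If $(\nu,m)$ is a limit of these pairs, then both $m$ and $r\Pi\nu$ are limits of empirical measures of the orbit of $x$, because $x$ is Trott. Fix $\eps>0$. Choosing $m$ to nearly maximize $g$ among these limits, we find a limit pair with $g(r\Pi\nu)\leq g(m)+\eps$.

There are no long tangential letters. By Proposition \ref{prop:count} and \eqref{eq:telescope}, every such pair therefore has a neighborhood for which, when $t$ is large, the corresponding points $x$ are covered by $10^{(D+2\eps)t}$ intervals of length $10^{-t}$. Countably many of these neighborhoods cover all such pairs, and each $x$ visits one of them for infinitely many $t$. So the dimension is at most $D+2\eps$.
\end{proof}

\subsection{Points whose queue empties infinitely often}

A tangential letter may carry entropy $1/2$ per digit, whereas the time needed to prepare and write it pays for only $0.456$ per digit. We recover the difference by observing that such a letter can be reconstructed from what follows it.

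\begin{proposition}\label{prop:B}
The set of $x\in T_{10}$ with $e_n\leq0$ for infinitely many $n$ has dimension at most $0.168$.
\end{proposition}

\begin{proof}
Let $\Phi(j)$ be the sum of $\varphi$ over the first $j$ positions of $\omega(x)$, which we call the {\em scale} at $j$, and put $e(j)=\Phi(j)-j$. At the end of the $n$th letter, $e(j)=e_n+O(1)$. We write $\partial$ for the increment of a quantity over an interval of positions.

\medskip
{\em Step 1: deferred letters.} Let $a$ be tangential of length $\ell$, with $F,y,z$ as in \eqref{eq:F}. Let $n_1$ be the integer in $[0,\ell]$ nearest to $-\log|F'(a)|$, and put
$$\iota=\min\{n_1,\ell-n_1\},\qquad n_0=n_1-\iota,\qquad\text{so that}\quad2\iota+n_0\leq\ell.$$
Recall that $|F''|\asymp10^{-\ell}$ and $F(a)=O(1)$. So the earlier letters, together with $\ell$, $n_1$ and the sign of $F'(a)$, confine $a$ to an interval of length $O(10^\iota)$. They also determine a number $c_*$ such that
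\begin{equation}\label{eq:proxy}
z=y+c_*+O(10^{-n_0}).
\end{equation}
If in addition $y$ and $z$ are known to within $O(10^{-n_1})$, only $O(1)$ values of $a$ remain.

Let $j_0$ and $j_1$ be the first positions at which the scale has advanced by $n_0$ and $n_1$ from the end of $a$. The {\em shadow} of $a$ runs from the end of $a$ to $j_1$. Its part up to $j_0$ is the {\em prelude}, and $(j_0,j_1]$ is the {\em core}. Going from left to right, call a tangential letter {\em deferred} if $\iota>0.456\ell$ and it does not end in the shadow of an earlier deferred letter. Only shadows of deferred letters will be used.

There are infinitely many positions $J$ such that $e(J)\leq O(1)$, every shadow beginning by $J$ also ends by $J$, and $J$ is the end of a letter or of a shadow. If there are finitely many deferred letters, take the ends of late letters with $e_n\leq0$. Otherwise take the later of the start of a deferred letter and the end of the preceding shadow. The first $J$ symbols of $\omega(x)$ determine $x$ to within $10^{-J}$. It thus suffices to show that at most $10^{0.168J+o(J)}$ barred strings of length $J$ arise in this way.

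\medskip
{\em Step 2: describing the string.} Choose such a string uniformly, with an associated $x$, and define long letters as in Proposition \ref{prop:count}, with $t=J$. Disregard the shadows of short letters; no long letter ends in one. First reveal the places, lengths and types of the long letters. For the tangential ones reveal $n_1$ and the sign of $F'(a)$. For the deferred ones reveal $j_0,j_1$, the endpoints of the letters containing these positions, and the integer parts of $e$ at all these places up to $J$. This costs $o(J)$. Below we omit expectations and terms $o(J)$, and pass to subsequences as needed. Short letters that straddle a boundary have total length $o(J)$ and are revealed outright.

Now reveal the string from left to right, skipping each deferred letter. At the end of its core, reveal also the digits of $x$ in positions $(j_1,\Phi(j_1)]$. At that point $y$ and $z$ are known to within $O(10^{-n_1})$, so the skipped letter costs $O(1)$. For $i=0,1$, let $m_i$ be the limit of $J^{-1}\sum\delta_{b^jx}$, summed over all the intervals $(j_i,\Phi(j_i)]$. Thus $J|m_i|=\sum e(j_i)^+$, and the extra digits cost at most $Jh(m_1)$. Put
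$$V(e):=\min\{0.12e,\,-0.655e\}\leq0.$$
The remaining costs are as follows.

(i) A core costs at most $1.07\iota+\partial V$. Indeed, it has $\iota-\partial e+O(1)$ symbols. The counting forms of (c) and (d), from Lemma \ref{lem:pressure}(i), give the bounds $1.07\iota-0.655\,\partial e$ and $1.07\iota+0.12\,\partial e$, and the smaller is at most $1.07\iota+\partial V$. If the core ends with $j$ digits of an unfinished long tangential letter, we may subtract $0.456j$, since these digits cost only $j$ but contribute $2.26j$ to the bound.

(ii) A long letter that ends outside the shadows and is not deferred costs at most $0.456\ell+O(1)$ if it is tangential, and $O(1)$ otherwise.

(iii) The long letters of a prelude cost at most $n_0/2-e(j_0)^+$ in total. To see this, use \eqref{eq:proxy} in place of the Trott equation. For a letter of length $\ell'$ starting $s'$ digits into the prelude, this adds an error $O(10^{s'+\ell'-n_0})$ to \eqref{eq:F}. If the letter ends in the prelude, the proof of Lemma \ref{lem:letters} is unaffected. So it costs $O(1)$, or else it costs $\ell'/2+O(1)$ and ends with $e=O(1)$. If it straddles $j_0$ and $e(j_0)$ exceeds a suitable constant, then $|F'|\asymp1$ and its digits up to $j_0$ cost $O(1)$. Otherwise we pay $1$ for each of these digits. Every payment is at most half the scale occupied. Moreover, if $e(j_0)$ is large, it has been built up after the last payment, at a rate of at most $1/2$ per unit of scale. The claim follows.

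(iv) The short letters outside the cores cost at most $J(h_f(\nu_a)-k(m_a))$, where $\nu_a,m_a$ come from the active components of their limit process. This is the argument of Proposition \ref{prop:count}. In a prelude we compute the recorded data from the known map $c_*+G_{w'}$ and the string $\hat w'$, where $w'$ is the word read since the deferred letter. By \eqref{eq:proxy}, this changes $z_i$ by $O(10^{\chi(w')-n_0})$. That tends to zero outside $o(J)$ indices, so the limit process has the same properties as before.

\medskip
{\em Step 3: the complement of the cores.} Each interval between cores contains the end of a deferred letter, except possibly the last, which ends with $e\leq O(1)$. Also, $e$ has bounded steps. So we can cut the complement of the cores, at $o(J)$ positions where $e=O(1)$, into pieces of two kinds. On a {\em low} piece $e\leq O(1)$ throughout, and these pieces contain all digits of long tangential letters outside the cores. A {\em high} piece has $e\geq-O(1)$ at both ends.

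Suppose a low piece contains $j$ digits of long tangential letters. Each of them adds $2$ to $\Phi$ and $1$ to $e$. On the rest of the piece use \eqref{eq:speed} and $0.288\rho_*>0.12$. This gives
\begin{equation}\label{eq:low}
0\leq0.168\,\partial\Phi+\partial V-0.456j.
\end{equation}

Let $\nu$ be the limit of $J^{-1}\sum\delta_{S^j\omega(x)}$ over the positions in the high pieces, and $m$ the limit of $J^{-1}\sum\delta_{b^jx}$ over their scales. Active components have $e=+\infty$, so $\nu_a\leq\nu$ and $m_a\leq m$. Moreover $|m|=\rho(\nu)$. Since $x$ is Trott, comparing positions with scales at the ends of the pieces gives
\begin{equation}\label{eq:balance}
\Pi\nu+m_0=m+m_1.
\end{equation}
Let $v$ be the integral of $\min\{k-0.345,-0.11\}$ over the ergodic decomposition. By (c) and (e), and by (f) and $0.278\rho_*>0.11$, every invariant measure satisfies
$$h_f\leq0.513\rho+v\circ\Pi,\qquad0\leq0.278\rho+v\circ\Pi.$$
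Apply the first inequality to $\nu_a$ and the second to $\nu-\nu_a$. Use also $k(m_a)\geq v(m_a)+0.345|m_a|$ and $v(m-m_a)\leq-0.11|m-m_a|$. With \eqref{eq:balance}, we obtain
\begin{align*}
h_f(\nu_a)-k(m_a)&\leq0.168\rho(\nu)+v(\Pi\nu)-v(m)\\
&\leq0.168\rho(\nu)+k(m_1)-0.345|m_1|+0.345|m_0|.
\end{align*}
The total increment of $V$ over the high pieces is $0.655J(|m_1|-|m_0|)$. Hence
\begin{equation}\label{eq:high}
J\big(h_f(\nu_a)-k(m_a)+h(m_1)\big)\leq\sum_{\rm high}\big(0.168\,\partial\Phi+\partial V\big)+\sum e(j_0)^+.
\end{equation}

\medskip
{\em Step 4: summation.} Add (i)--(iii), \eqref{eq:low} and \eqref{eq:high}. The increments of $V$ telescope, and the terms $e(j_0)^+$ cancel. For each long tangential letter ending outside the shadows, $0.456\ell$ is subtracted in (i) and \eqref{eq:low}. This cancels (ii). Since a core has $\partial\Phi=\iota+O(1)$, the total entropy is at most
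$$0.168\,\Phi(J)+V(e(J))+\sum_{\rm deferred}\Big(0.902\iota+\frac{n_0}2-0.456\ell\Big).$$
Each summand is at most $0.044\ell-0.098\iota$, which is negative because $\iota>0.456\ell$. Finally, $V\leq0$ and $\Phi(J)\leq J+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decimal}]
Combine Theorem \ref{thm:lower}, Lemma \ref{lem:numerics}, and Propositions \ref{prop:A} and \ref{prop:B}.
\end{proof}

\end{document}
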